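\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\title{A short proof of boundedness for canonically fibred Gorenstein 3-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\vol}{\operatorname{vol}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{setup}[thm]{}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\begin{abstract}
Chen and Hacon bounded the invariants of the general fiber of the
canonical map of a Gorenstein minimal 3-fold of general type. We give
a short proof of their theorem which treats curves and surfaces
together. Its two steps are to wedge with a single holomorphic 1-form
and to apply adjunction to a complete intersection in the minimal
model.
\end{abstract}
\maketitle
\pagestyle{myheadings}
\markboth{\hfill Canonically fibred Gorenstein 3-folds\hfill}
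{\hfill Canonically fibred Gorenstein 3-folds\hfill}

\section{\bf Introduction}

All varieties are defined over $\mathbb C$.

This note gives a simpler proof of the boundedness theorem of Chen and
Hacon \cite[Theorem 1.1]{CH}, in the following form:

\begin{thm}\label{main}
Let $X$ be a Gorenstein minimal projective 3-fold of general type
whose canonical map is of fiber type, and let $F$ be a smooth model of
an irreducible component of a general fiber of this map.

(1) If $\dim F=1$, then $g(F)\le 433$.

(2) If $\dim F=2$, then $p_g(F)\le 434$.
\end{thm}

\begin{rem}
1) The bounds in \cite{CH} are $487$ and $434$. The gain in (1) comes
only from the integrality of $\chi(\omega_X)$. Smaller bounds are
known when $p_g(X)$ is large \cite{chen2005,CC}.

2) The outline goes back to Beauville \cite{beauville} and is also that
of \cite{chen2005,CH}: one bounds $\chi(\omega_X)$ from above, bounds
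$K_X^3$ from below, and applies the Miyaoka-Yau inequality. What we
simplify is the proof of each of the two bounds.

3) In \cite{CH} the bound for $\chi(\omega_X)$ rests on Hacon's
analysis of the Albanese map \cite{hacon} and on the higher direct
images of the canonical sheaf. Proposition \ref{chi} replaces both by
a dimension count, in the spirit of the classical Castelnuovo-de
Franchis inequality. Its closing Riemann-Roch estimate, and the first
paragraph of \ref{end}, follow \cite{hacon,CH}.

4) For curve fibers, the bound for $K_X^3$ is quoted in \cite{CH} from
\cite[Theorem 4.1]{chen2004}, where it is obtained by repeated use of
Kawamata-Viehweg vanishing. For surface fibers it rests on a comparison
of $K_X$ with the canonical class of the minimal model of $F$. That
comparison has three cases (an irrational pencil, $p_g(X)=2$,
$p_g(X)\ge3$), each drawing on earlier papers. Proposition \ref{volume}
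covers all four situations by one argument, with no vanishing or
extension theorem. Its only tool, the conductor, is classical. An
estimate of a similar kind for prime divisors on minimal 3-folds is
used in \cite[\S6]{BDY}.
\end{rem}

Section 2 contains the whole proof. In Section 3 we note that
Proposition \ref{chi} also gives the second theorem of \cite{CH} in a
few lines.

\section{\bf Proof of Theorem \ref{main}}

As in \cite{CH}, {\it minimal} means that the singularities are
$\mathbb Q$-factorial and terminal and that the canonical divisor is
nef. A {\it fibration} is a surjective morphism with connected fibers.

\begin{setup}\label{notation}{\bf Notation.}
Let $X$ be as in Theorem \ref{main}, and put $K=K_X$ and $p_g=p_g(X)$.
Write $|K|=|M|+Z$, where $Z$ is the fixed part. Let
$W\subseteq\mathbb P^{p_g-1}$ be the closure of the canonical image,
and set
$$d=\dim W\in\{1,2\},\qquad n=3-d.$$
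Since $W$ is nondegenerate, $\deg W\ge p_g-d\ge1$.

Choose a resolution $\pi:X'\to X$ on which the canonical map becomes a
morphism $h:X'\to W$, and let $f:X'\to B$ be the fibration in the Stein
factorization of $h$. Terminal singularities are rational, so $X$ and
$X'$ have the same $p_g$ and the same $\chi(\omega)$. We may take $F$
to be a general fiber of $f$. It is smooth, of dimension $n$ and of
general type. Its volume
$$\vol(F)=\lim_{m\to\infty}\frac{h^0(F,mK_F)}{m^n/n!}$$
is $2g(F)-2$ if $n=1$. If $n=2$ it is $K_{F_0}^2$, where $F_0$ is the
minimal model of $F$.
\end{setup}

\begin{setup}\label{known}{\bf Known results.}
Besides Riemann-Roch and the basic properties of dualizing sheaves
\cite[\S5.5]{KM}, we use the following standard facts.
\begin{itemize}
\item[(a)] (Castelnuovo-de Franchis; see \cite[\S1]{catanese}.) On a
smooth projective variety, $r\ge2$ linearly independent holomorphic
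1-forms whose pairwise wedge products vanish are pulled back by a
fibration onto a smooth curve of genus $\ge r$.
\item[(b)] (Fujita \cite{fujita}.) If $a:V\to Y$ is a fibration of a
smooth projective variety over a smooth curve, then the vector bundle
$a_*\omega_{V/Y}$ has degree $\ge0$.
\item[(c)] (\cite[Lemma 5.1]{kawamata}.) On a $\mathbb Q$-factorial
Gorenstein terminal 3-fold, every Weil divisor is Cartier.
\item[(d)] (Miyaoka-Yau \cite{miyaoka}.) A Gorenstein minimal projective
3-fold $X$ of general type satisfies $K_X^3\le72\chi(\omega_X)$.
\item[(e)] (Noether.) A minimal surface $S$ of general type satisfies
$K_S^2\ge2p_g(S)-4$.
\end{itemize}
\end{setup}

\begin{prop}\label{chi}
Let $V$ be a smooth projective 3-fold such that
$e:=\chi(\omega_V)-p_g(V)>0$. Then there is a fibration $a:V\to Y$ onto
a smooth curve of genus $b\ge e+1$, and its general fiber $G$ satisfies
$$e\cdot p_g(G)\le p_g(V).$$
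\end{prop}

\begin{proof}
By Serre duality and Hodge symmetry,
$h^0(\Omega^1_V)-h^0(\Omega^2_V)=e+1$. In particular there is a
holomorphic 1-form $\alpha\ne0$, and the kernel of
$$\alpha\wedge\cdot\ :H^0(\Omega^1_V)\longrightarrow H^0(\Omega^2_V)$$
has dimension at least $e+1\ge2$. Each form in the kernel is $\alpha$
times a rational function, so any two of them have zero wedge product.
Thus \ref{known}(a) provides the fibration. The bundle
$a_*\omega_V=a_*\omega_{V/Y}\otimes\omega_Y$ has rank $p_g(G)$, so
Riemann-Roch and \ref{known}(b) give
\[
p_g(V)\ge\chi(a_*\omega_V)=\deg a_*\omega_{V/Y}+(b-1)p_g(G)
\ge e\cdot p_g(G).\qedhere
\]
\end{proof}

The next lemma is the usual conductor inclusion. We recall its proof.

\begin{lem}\label{conductor}
Let $\Gamma$ be a projective Gorenstein scheme of pure dimension. Let
$\nu:N\to\Gamma$ be the normalization of an irreducible component along
which $\Gamma$ is generically reduced. Then $\omega_N=\OO_N(K_N)$
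embeds in $\nu^*\omega_\Gamma$.
\end{lem}

\begin{proof}
Duality for the finite morphism $\nu$ and evaluation at $1$ give maps
$$\nu_*\omega_N\cong{\mathcal H}om_{\OO_\Gamma}(\nu_*\OO_N,\omega_\Gamma)
\longrightarrow\omega_\Gamma\longrightarrow\nu_*\nu^*\omega_\Gamma.$$
At the generic point of the component, $\nu$ is an isomorphism and so
is the composite. As $\omega_N$ and $\nu^*\omega_\Gamma$ are torsion
free on $N$, the composite is $\OO_N$-linear and injective.
\end{proof}

\begin{prop}\label{volume}
In the notation of \ref{notation},
$$(p_g-d)\vol(F)\le(d+1)^{n}K^3.$$
\end{prop}

\begin{proof}
Let $\Gamma\subset X$ be the scheme-theoretic intersection of $d$
general members of $|M|$. These are Cartier divisors by
\ref{known}(c). They meet properly, because $d\le2$ and $|M|$ has no
fixed component. Since $X$ is Gorenstein, $\Gamma$ is Gorenstein of
pure dimension $n$, with
\begin{equation}\label{adj}
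\omega_\Gamma\cong\OO_\Gamma(K+dM)\cong\OO_\Gamma\bigl((d+1)K-dZ\bigr).
\end{equation}
Outside the base locus of $|K|$, the scheme $\Gamma$ is the preimage of
a general linear section of $W$, which consists of $\deg W$ reduced
general points. By generic smoothness, $\Gamma$ therefore has at least
$p_g-d$ components of multiplicity one which are birational images
under $\pi$ of general fibers of $f$. None of them lies in $Z$, and all
have the same degree $\delta=(\pi^*K)^n\cdot F$ with respect to $K$.

The divisor $K$ is nef, and $Z$ and $M\cdot Z$ are effective cycles.
Hence $K^3\ge K^2\cdot M\ge K\cdot M^2$, and
\begin{equation}\label{degree}
K^3\ge K^n\cdot\Gamma\ge(p_g-d)\,\delta.
\end{equation}

Now let $\nu:N\to\Gamma$ be the normalization of one of these
components, say $\pi(F)$. The divisor $\nu^*Z$ is effective. So by
Lemma \ref{conductor} and \eqref{adj}, $(d+1)\nu^*K-K_N$ is linearly
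equivalent to an effective Weil divisor. Pushing pluricanonical forms
forward along the birational morphism $F\to N$, we get for all $m>0$
$$h^0(F,mK_F)\le h^0(N,mK_N)\le h^0\bigl(N,m(d+1)\nu^*K\bigr).$$
Asymptotic Riemann-Roch for the nef divisor $\nu^*K$ yields
$\vol(F)\le(d+1)^n\delta$. Together with \eqref{degree}, this proves
the proposition.
\end{proof}

\begin{setup}\label{end}{\bf Proof of Theorem \ref{main}.}
Suppose first that $\chi(\omega_X)>\frac32p_g$. Proposition \ref{chi}
applies to $X'$ with $e>\frac12p_g$, and gives a fibration over a curve
whose general fiber $G$ has $p_g(G)\le1$. As $K_{X'}|_G\sim K_G$, the
canonical map $h$ contracts the surface $G$ to a point. So $d=1$ and
$G$ is a general fiber of $f$, whence $p_g(F)\le1$.

In the remaining case,
$$\chi(\omega_X)\le\lfloor\tfrac32p_g\rfloor\le(d+2)(p_g-d).$$
The second inequality is an equality for $p_g=d+1$. It persists for
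larger $p_g$, since raising $p_g$ by one adds at most $2$ to its left
side and at least $3$ to its right side. Proposition \ref{volume} and
\ref{known}(d) now give
$$\vol(F)\le72\,(d+1)^{3-d}(d+2)=864$$
both for $d=1$ and for $d=2$. If $F$ is a curve, this says
$g(F)\le433$. If $F$ is a surface, then $2p_g(F)-4\le864$ by
\ref{known}(e), that is, $p_g(F)\le434$. \qed
\end{setup}

\begin{rem}
We have used the same form of the Miyaoka-Yau inequality as \cite{CH}.
By \cite{GKPT}, the constant $72$ may be replaced by $64$ (see
\cite[\S2.2]{DH}). The proof then gives $g(F)\le385$ and
$p_g(F)\le386$ respectively.
\end{rem}

\section{\bf The inequality between $c_1$ and $c_2$}

Let $X$ be a smooth minimal projective 3-fold of general type. The
second theorem of \cite{CH} is the inequality
$c_1^3\le\frac1{27}c_1c_2+\frac{10}3$, which is equivalent to
$$\chi(\omega_X)\le\tfrac98K_X^3+\tfrac{15}4.$$
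It is deduced there from the Noether inequality
$p_g(X)\le\frac34K_X^3+\frac52$ of \cite{CCZ}, and was later sharpened
by Hu \cite{hu}. Proposition \ref{chi} shortens the deduction as
follows.

Put $e=\chi(\omega_X)-p_g(X)$. We claim that $K_X^3\ge6e$. We may
assume $e>0$ and take $a:X\to Y$ as in Proposition \ref{chi}. This is a
relatively minimal fibration of surfaces of general type, so $K_{X/Y}$
is nef by \cite[Theorem 1.4]{ohno}, a result also used in \cite{CH}.
Therefore
$$K_X^3=K_{X/Y}^3+6(b-1)K_G^2\ge6e.$$
Combining the claim with the Noether inequality, we obtain
$$\chi(\omega_X)=p_g(X)+e\le\tfrac{11}{12}K_X^3+\tfrac52,$$
which implies the inequality of \cite{CH}.

\end{document}
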